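# Optimal Bounds on Level Crossing in Four-Neutrino Mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the nonadiabatic transitions of active and sterile neutrinos in matter for all mixing angles and CP phases, without truncating the evolution equation. The electron and neutron densities may have different smooth monotonic shapes. When the spectra at production and in vacuum interlace, the probability of remaining on a level is at least a product of two-neutrino factors built from these spectra, and this bound is optimal. Up to an explicit exponentially small term, the crossing probability used as an approximation for solar neutrinos in four-neutrino mixing is an upper bound on the exact one.

## I. INTRODUCTION

A sterile neutrino makes the MSW effect [1] depend on two potentials, generated by the electrons and by the neutrons of the medium. Dooling, Giunti, Kang and Kim [2] treated this problem for spectra with two pairs of close masses, with real mixing and $U_{e3}=U_{e4}=0$. They reduced the evolution of solar neutrinos to two levels and obtained a formula of the Parke type [3]. For the crossing probability they adopted the two-neutrino result for an exponential density [4].

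The spectra considered in Ref. [2] were later excluded [5], but the formalism has been extended. Giunti and Li [6] allowed arbitrary real mixing, and Long, Li and Giunti [7] included the CP phases. Both works discard the coupling to the heavy states. They then estimate the crossing probability either for constant composition and exponential density, or in perturbation theory.

Exact results are known for special media:

- four neutrinos at constant density [8];
- two neutrinos in exponential, hyperbolic-tangent and a few other profiles [4,9,10];
- any number of neutrinos in an exponential profile, if only the charged-current potential acts [11].

Other cases are integrated numerically [12]. The exponential adiabatic theorems [13] cover general analytic profiles, but they are estimates for slow variation and do not give optimal constants at a finite gradient.

Here we derive an optimal bound that needs none of these approximations. Let the electron and neutron densities be two arbitrary non-increasing functions, each averaged over a length $r$ with the logistic kernel defined in Section II. Let $E_j$ and $E_j^M$ be the ordered energies in vacuum and at production, and suppose that $E_j^M<E_{j+1}$ for all $j$. Then the probability of remaining on the $j^{\rm th}$ level satisfies

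$$
P_{jj}\;\ge\;\prod_{l\ne j}\left[1-\frac{\sinh \pi r(E^M_j-E_j)\,\sinh \pi r(E^M_l-E_l)}{\sinh \pi r(E_l-E_j)\,\sinh \pi r(E^M_l-E^M_j)}\right].
\tag{1.1}
$$

The mixing angles and phases enter only through the eigenvalues, and the shapes of the two profiles do not enter at all. Each subtracted term has the form of Nötzold's two-neutrino crossing probability [9]. For every pair of strictly interlacing spectra, equality holds for a suitable mixing matrix and profile. The general bound, Eq. (3.8), also covers groups of overlapping levels and non-monotonic densities.

The derivation uses two known ideas. The first is the continuation of the evolution to complex distances, which underlies Ref. [13] and the exact constraints on multistate Landau–Zener models [14]. The second is Löwner's theory of monotone matrix functions [15]. To our knowledge, the resulting bound for a whole class of profiles is new even for two neutrinos.

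Section II defines the crossing probabilities and the class of profiles. We prove the bound in Section III and its optimality in Section IV. Section V applies it to solar neutrinos, Section VI treats the passage through the Earth, and Section VII summarizes the results and their limits.

## II. MATTER EFFECTS

The flavor amplitudes $\Psi=(\psi_e,\psi_s,\psi_\mu,\psi_\tau)^T$ obey

$$
i\frac{d\Psi}{dx}=\mathcal H(x)\Psi,\qquad
\mathcal H=U\,{\rm diag}(E_1,\dots,E_4)\,U^\dagger+{\rm diag}(V_e,V_s,0,0).
\tag{2.1}
$$

Here $E_k=m_k^2/2p$ are distinct and in increasing order, and $U$ is any unitary matrix. The potentials are $V_e=\sqrt2G_FN_e$ and $V_s=G_FN_n/\sqrt2$. Further sterile neutrinos add further entries $V_s$. Since nothing below depends on their number, we write $N$ for the number of levels.

We place the source in a region of constant density, $x\to-\infty$, where the potentials are $V_e^0$ and $V_s^0$. Production at a finite point is treated in Section V. The initial Hamiltonian $\mathcal H_i$ has ordered eigenvalues $E_j^M$, eigenstates $|\nu_j^M\rangle$ and mixing matrix $U^M$. The final Hamiltonian $\mathcal H_f$ is the one in vacuum. If $T(x_2,x_1)$ is the evolution matrix, we define

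$$
S=\lim_{x_1\to-\infty,\;x_2\to+\infty}e^{i\mathcal H_fx_2}\,T(x_2,x_1)\,e^{-i\mathcal H_ix_1},
\qquad
P_{jk}=|\langle\nu_k|S|\nu_j^M\rangle|^2 .
\tag{2.2}
$$

When the interference terms are averaged out, as in Refs. [2,6,7], the flavor transition probabilities are

$$
P_{\nu_e\to\nu_\beta}=\sum_{j,k}|U^M_{ej}|^2\,P_{jk}\,|U_{\beta k}|^2 .
\tag{2.3}
$$

All the dependence on the profile is therefore contained in $P_{jk}$.

Let us now specify the profiles. We call $\mathcal H$ *regular to depth* $y>0$ if it satisfies two conditions:

1. It is analytic in a neighborhood of the strip $0\le{\rm Im}\,z\le y$.
2. The function $\max_{0\le t\le y}\|\mathcal H(x+it)-\mathcal H_{i,f}\|$ tends to zero and is integrable for $x\to\mp\infty$.

On the upper edge of the strip we introduce the Hermitian matrix

$$
G(x)=-\frac1y\,\frac{\mathcal H(x+iy)-\mathcal H(x+iy)^\dagger}{2i},
\tag{2.4}
$$

which reduces to $-d\mathcal H/dx$ for $y\to0$. Cauchy's theorem applied to the strip gives $\int G\,dx=\mathcal H_i-\mathcal H_f$. In terms of the smallest and largest eigenvalues $\gamma_\mp(x)$ of $G(x)$, we define

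$$
c_\mp=\int_{-\infty}^{\infty}\gamma_\mp(x)\,dx .
\tag{2.5}
$$

We say that a potential $V$ *decreases to depth* $h$ if, for every $y<h$, it is regular to depth $y$ and ${\rm Im}\,V(x+iy)\le0$. For the Hamiltonian (2.1), $G$ is diagonal, with entries $-{\rm Im}V_e/y$, $-{\rm Im}V_s/y$, $0$, $0$. Two cases are of particular interest.

**$V_e$ and $V_s$ decrease to depth $h$.** In this case $c_-=0$ for every $y<h$.

**$V_s$ and $V_e-V_s$ decrease to depth $h$.** The first entry of $G$ is then the largest, and we have $c_+=V_e^0$ in addition to $c_-=0$.

For antineutrinos the corresponding values are $c_+=0$ and $c_-=-V_e^0$.

This class of potentials is large. Take any bounded non-increasing function $n(x)$ that vanishes at $+\infty$ and approaches its limits integrably. It may be discontinuous. Its convolution with the logistic kernel $[4r\cosh^2(x/2r)]^{-1}$ is

$$
V(x)=\int f\!\left(\frac{x-a}{r}\right)[-dn(a)],\qquad f(u)=\frac1{1+e^{u}} .
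\tag{2.6}
$$

The measure $-dn$ is positive, and for $0\le t<\pi$

$$
{\rm Im}\,f(u+it)=-\frac{e^u\sin t}{|1+e^{u+it}|^2}\le0 .
\tag{2.7}
$$

Regularity follows from the exponential approach of $f$ to its limits. Hence $V$ decreases to depth $h=\pi r$. The functions $n(x)$ for electrons and neutrons can be chosen independently, so the composition may vary along the path.

## III. BOUNDS ON THE CROSSING PROBABILITIES

In this section $\mathcal H$ is any Hamiltonian that is Hermitian on the real axis and regular to depth $y$.

The evolution matrix is analytic in the strip and does not depend on the path. Along a vertical segment $z=x+it$ it obeys $dT/dt=\mathcal H\,T$. Consequently $T(x+iy,x)$ tends to $e^{y\mathcal H_i}$ for $x\to-\infty$ and to $e^{y\mathcal H_f}$ for $x\to+\infty$. Writing

$$
T(x_2+iy,x_1+iy)=T(x_2+iy,x_2)\,T(x_2,x_1)\,T(x_1+iy,x_1)^{-1},
$$

we obtain

$$
K\equiv e^{y\mathcal H_f}\,S\,e^{-y\mathcal H_i}
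=\lim\, e^{i\mathcal H_fx_2}\,T(x_2+iy,x_1+iy)\,e^{-i\mathcal H_ix_1}.
\tag{3.1}
$$

Along the upper edge the norm of a solution changes according to

$$
\frac{d}{dx}\,\Psi^\dagger\Psi=-2y\,\Psi^\dagger G\,\Psi .
\tag{3.2}
$$

The outer factors in the limit (3.1) are unitary, so Eq. (3.2) gives $e^{-2yc_+}\le K^\dagger K\le e^{-2yc_-}$. Multiplying on both sides by $e^{y\mathcal H_i}$, we find

$$
e^{2y(\mathcal H_i-c_+)}\;\le\;S^\dagger e^{2y\mathcal H_f}S\;\le\;e^{2y(\mathcal H_i-c_-)} .
\tag{3.3}
$$

Here $B\le A$ means that $A-B$ is positive semidefinite.

Each half of Eq. (3.3) has the form $B\le A$, with matrices whose eigenvalues are known. Their eigenvectors are $|\nu_j^M\rangle$ and $S^\dagger|\nu_k\rangle$, whose overlaps are the crossing amplitudes. By the min–max principle, the ordered eigenvalues satisfy $b_j\le a_j$. The interval $[b_j,a_j]$ is the image under $E\mapsto e^{2yE}$ of

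$$
J_j=[E_j,\;E_j^M-c_-]\qquad\text{or}\qquad J_j=[E^M_j-c_+,\;E_j],
\tag{3.4}
$$

for the right and the left half of Eq. (3.3), respectively. Either family of intervals can be used in what follows.

For two disjoint intervals of lengths $w$ and $w'$, separated by a gap $g$, we define

$$
Q(J,J')=\frac{\sinh yw\,\sinh yw'}{\sinh y(g+w)\,\sinh y(g+w')}\;\le\; e^{-2yg}.
\tag{3.5}
$$

The integrand below is $\partial_s\partial_t\ln|\sinh y(t-s)|$, so direct integration shows that

$$
1-Q(J,J')=\exp\left[-\int_Jds\int_{J'}dt\,\frac{y^2}{\sinh^2y(t-s)}\right].
\tag{3.6}
$$

Thus $Q$ grows when either interval is enlarged. If $J'$ is a half-line, $Q$ becomes

$$
\Lambda(g,\Delta)=\frac{e^{-2yg}-e^{-2y\Delta}}{1-e^{-2y\Delta}},\qquad \Delta=g+w .
\tag{3.7}
$$

We can now state the main result. *Let $I$ be a set of levels whose intervals do not meet those of the other levels. Let $C_1,C_2,\dots$ be the connected components of the union of the other intervals, and let $S_I$ be the matrix $\langle\nu_k|S|\nu_j^M\rangle$ with $j,k\in I$. Then*

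$$
|\det S_I|^2\;\ge\;\prod_{j\in I}\,\prod_n\,\bigl[1-Q(J_j,C_n)\bigr].
\tag{3.8}
$$

To prove it, we denote the image of $C_n$ by $[b_n',a_n']$. We choose $\epsilon>0$ smaller than all the gaps adjacent to these intervals, and consider

$$
\varphi(\zeta)=\prod_n\frac{a'_n-\zeta}{b'_n-\epsilon-\zeta}
=1+\sum_n\frac{\rho_n}{b_n'-\epsilon-\zeta}.
\tag{3.9}
$$

The $n^{\rm th}$ factor is positive outside $[b'_n-\epsilon,a_n']$. Therefore:

- every $\rho_n$ is positive;
- $\varphi>0$ on $[b_j,a_j]$ for $j\in I$;
- $\varphi\le0$ on $[b_j,a_j]$ for $j\notin I$.

For $0\le t\le1$, the $j^{\rm th}$ eigenvalue of $B_t=B+t(A-B)$ stays in $[b_j,a_j]$ and never meets a pole $\xi=b_n'-\epsilon$. Since

$$
\frac{d}{dt}(\xi-B_t)^{-1}=(\xi-B_t)^{-1}(A-B)(\xi-B_t)^{-1}\ge0,
\tag{3.10}
$$

we have $\varphi(B)\le\varphi(A)$. This step is Löwner's argument [15]. Other estimates on spectral subspaces under semidefinite perturbations can be found in Ref. [16].

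We restrict the inequality $\varphi(B)\le\varphi(A)$ to the span of the eigenvectors $|b_k\rangle$ with $k\in I$. In the spectral decomposition of $\varphi(A)$, the terms with $j\notin I$ are non-positive and can be dropped. With $R_{jk}=\langle a_j|b_k\rangle$ for $j,k\in I$, this gives

$$
0<{\rm diag}\bigl(\varphi(b_k)\bigr)\le R^\dagger\,{\rm diag}\bigl(\varphi(a_j)\bigr)\,R .
\tag{3.11}
$$

The determinant is monotonic on positive matrices, and $|\det R|=|\det S_I|$. Letting $\epsilon\to0$, we obtain

$$
|\det S_I|^2\ge\prod_{j\in I}\prod_n\frac{(a_n'-b_j)(b_n'-a_j)}{(b_n'-b_j)(a_n'-a_j)}
=\prod_{j\in I}\prod_n\left[1-\frac{(a_j-b_j)(a_n'-b_n')}{(b_n'-b_j)(a_n'-a_j)}\right].
\tag{3.12}
$$

Each difference has the form $e^{2yE}-e^{2yE'}=2e^{y(E+E')}\sinh y(E-E')$. The exponential factors cancel in the last fraction, which becomes $Q(J_j,C_n)$. This completes the proof of Eq. (3.8).

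By Eq. (3.6), the bound remains true if the $J_j$ are enlarged, or if the $C_n$ are replaced by any intervals that cover them, as long as the two groups stay disjoint.

If the potentials decrease to depth $h$, the value $c_-=0$ does not depend on $y$, and we can let $y\to h$. The same is true of $c_+=V_e^0$ in the second case of Section II. Taking $h=\pi r$, $I=\{j\}$ and the first family (3.4), we obtain Eq. (1.1).

## IV. PROFILES THAT SATURATE THE BOUND

Let us consider $\mathcal H=\mathcal H_f+v\,f(x/r)$, with a constant matrix $v\ge0$. We evaluate $K$ at $y=\pi r$ from the monodromy of the equation, a method used for related problems in Ref. [17].

On the line ${\rm Im}\,z=\pi r$ we have $f=(1-e^{x/r})^{-1}$, which is real. The evolution along this line is thus unitary, except at the pole $z=i\pi r$, where $f\simeq-r/(z-i\pi r)$. We pass below the pole on the half-circle $z=i\pi r+\epsilon e^{i\phi}$, with $-\pi\le\phi\le0$. There $dT/d\phi=[-rv+O(\epsilon)]\,T$, and hence

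$$
K=W_2\,\bigl[e^{-\pi rv}+O(\epsilon)\bigr]\,W_1
\tag{4.1}
$$

with unitary $W_1$ and $W_2$. Since $K$ does not depend on $\epsilon$, its singular values are those of $e^{-\pi rv}$. For $A=e^{2\pi r\mathcal H_i}$ and $B=S^\dagger e^{2\pi r\mathcal H_f}S$, it follows that $A-B=A^{1/2}(1-K^\dagger K)A^{1/2}$ has the same rank as $v$.

Now take any two spectra with $E_1<E_1^M<E_2<\dots<E_N^M$. They are realized by $V_s=0$ and

$$
V_e^0\,|U_{ek}|^2=-\frac{\prod_j(E_k-E_j^M)}{\prod_{l\ne k}(E_k-E_l)}>0 .
\tag{4.2}
$$

In this case $v$ has rank one, so $A-B=|u\rangle\langle u|$ for some vector $u$. The overlaps then follow from the standard formulas for a rank-one perturbation [15,18]. With $\chi_A(\zeta)=\det(\zeta-A)$ and $\chi_B(\zeta)=\det(\zeta-B)$, we have

$$
\frac{\chi_A(\zeta)}{\chi_B(\zeta)}=1-\sum_k\frac{|\langle u|b_k\rangle|^2}{\zeta-b_k},\qquad
\frac{\chi_B(\zeta)}{\chi_A(\zeta)}=1+\sum_j\frac{|\langle a_j|u\rangle|^2}{\zeta-a_j}.
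\tag{4.3}
$$

We insert the residues in the identity $(a_j-b_j)\langle a_j|b_j\rangle=\langle a_j|u\rangle\langle u|b_j\rangle$ and find

$$
P_{jj}=-\frac{\chi_B(a_j)\,\chi_A(b_j)}{\chi_A'(a_j)\,\chi_B'(b_j)\,(a_j-b_j)^2}
=\prod_{l\ne j}\frac{(a_l-b_j)(b_l-a_j)}{(b_l-b_j)(a_l-a_j)} .
\tag{4.4}
$$

This is Eq. (1.1) with the equality sign, for all $j$ at once.

A Fermi function of larger width also decreases to depth $\pi r$, and the product (4.4) tends to one as the width grows. For given spectra and depth, $P_{jj}$ therefore takes every value between the bound (1.1) and one. No narrower range can be deduced from these data.

The separation of the intervals cannot be dropped either, at least for general matrices $v\ge0$. If $E^M_j\ge E_{j+1}$, take a diagonal Hamiltonian in which one entry falls from $E_j^M$ to $E_{j+1}$ and another from $E^M_{j+1}$ to $E_j$. The two levels cross exactly, and $P_{jj}=0$.

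## V. SOLAR NEUTRINOS

We assume that $V_e$ and $V_s$ decrease to depth $h$, and we set $y=h$. We take the solar pair to be the two lightest states, as in the normally ordered 3+1 spectrum and in the scheme B of Ref. [2]. Other orderings are covered directly by Eq. (3.8). We write $\Delta=E_2-E_1$ and $P_c=1-P_{11}$.

Equation (2.3) can be put in the form

$$
P_{\nu_e\to\nu_\beta}=\sum_j|U^M_{ej}|^2|U_{\beta j}|^2
-P_c\left(|U^M_{e1}|^2-|U^M_{e2}|^2\right)\left(|U_{\beta1}|^2-|U_{\beta2}|^2\right)+\mathcal R .
\tag{5.1}
$$

The first two terms have the generalized Parke form of Refs. [2,6,7], with the exact matrix $U^M$.

To bound the remainder, let $\ell_j=\sum_{k\ge3}P_{jk}$, $\ell=\ell_1+\ell_2$ and $\ell'=\sum_{j\ge3}P_{j1}$. Unitarity gives $\ell'\le\ell$ and

$$
P_{12}=P_c-\ell_1,\qquad P_{21}=P_c-\ell',\qquad P_{22}=1-P_c+\ell'-\ell_2 .
$$

Each of the first two rows of $P_{jk}$ thus differs from its Parke form by a vector whose entries sum to zero and whose positive entries sum to at most $\ell$. Since $0\le|U_{\beta k}|^2\le1$, we obtain

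$$
|\mathcal R|\le\ell+\sum_{j\ge3}|U^M_{ej}|^2\,(1-P_{jj}).
\tag{5.2}
$$

For $I=\{1,2\}$ and $E_2^M<E_3$, Eqs. (3.5) and (3.8) give

$$
\ell={\rm Tr}\,(1-S_I^\dagger S_I)\le-\ln|\det S_I|^2\le-2\ln\left[1-e^{-2h(E_3-E_2^M)}\right].
\tag{5.3}
$$

The probabilities $1-P_{jj}$ with $j\ge3$ are bounded by Eq. (3.8) as well. The remainder is therefore exponentially small, with explicit constants, when the heavy splittings exceed the potentials.

It remains to bound $P_c$. This can be done without diagonalizing $\mathcal H_i$ in the following cases.

**Arbitrary mixing.** Define

$$
\sin^2\vartheta=\frac{|U_{e2}|^2}{|U_{e1}|^2+|U_{e2}|^2},\qquad
\kappa=\frac{|U_{e2}U_{s1}-U_{e1}U_{s2}|^2}{|U_{e1}|^2+|U_{e2}|^2}.
\tag{5.4}
$$

With several sterile neutrinos, $\kappa$ is summed over them. The normalized state proportional to $U_{e2}|\nu_1\rangle-U_{e1}|\nu_2\rangle$ has no electron component, and its sterile fraction is $\kappa$. Using it as a trial state, we get $E_1^M\le E_2-\Delta\sin^2\vartheta+\kappa V_s^0$. In the first family (3.4), all the intervals other than $J_1$ lie in $[E_2,\infty)$. Hence

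$$
P_c\le\frac{e^{-2hg}-e^{-2h\Delta}}{1-e^{-2h\Delta}},\qquad g=\Delta\sin^2\vartheta-\kappa V_s^0,
\tag{5.5}
$$

whenever $g>0$. This bound does not depend on the heavier masses or on the electron density. The CP phases enter through $\kappa$.

As an example, take $\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$, $\sin^2\vartheta=0.31$, $p=10$ MeV, $N_n^0=50\,N_A\,{\rm cm}^{-3}$ and $\kappa\le0.1$. Then $g\ge4.9\times10^{-3}\,{\rm km}^{-1}$, and $P_c<10^{-13}$ for all profiles (2.6) with $r=10^3$ km.

**$U_{e3}=U_{e4}=0$.** This is the case of Ref. [2], where $\kappa$ can be of order one and Eq. (5.5) may fail to apply. Assume that $V_e-V_s$ also decreases to depth $h$ and that $E_3>E_2+V_e^0$, and use the second family (3.4).

Removing $V_s^0$ from $\mathcal H_i$ can only lower its eigenvalues. It leaves a block-diagonal matrix whose second eigenvalue is the larger one of the 1–2 block. That eigenvalue is at least the diagonal element $E_1+\Delta\sin^2\vartheta+V_e^0$. Therefore

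$$
J_1\subset(-\infty,E_1],\qquad J_2\subset[E_1+\Delta\sin^2\vartheta,\,E_2],\qquad J_3,J_4\subset[E_3-V_e^0,\infty),
$$

and Eq. (3.8) gives

$$
P_c\le\frac{e^{-2h\Delta\sin^2\vartheta}-e^{-2h\Delta}}{1-e^{-2h\Delta}}+e^{-2h(E_3-E_1-V_e^0)} .
\tag{5.6}
$$

Ref. [2] expresses the crossing probability through an adiabaticity parameter $\gamma$ and a factor $F$. For an exponential density of scale height $r$, these are $\gamma=r\Delta\sin^22\vartheta/\cos2\vartheta$ and $F=1-\tan^2\vartheta$, so that $\pi\gamma F/2=2\pi r\Delta\sin^2\vartheta$. The first term of Eq. (5.6) with $h=\pi r$ is thus exactly the crossing probability of Ref. [2].

Apart from the last term, that expression bounds the solution of the full four-level equation, for every profile in the class and all values of the other angles and phases. By Section IV, it is approached by a Fermi profile with $V_s=0$ and $V_e^0\gg\Delta$.

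**Two-level equation with varying composition.** Our result also applies to the truncated equation of Ref. [7], in which the orientation and the phase of the potential change along the path. For any $2\times2$ Hamiltonian regular to depth $y$, let $L=c_+-c_-$ and $\Delta_M=E_2^M-E_1^M$. Since $\int{\rm Tr}\,G\,dx=c_++c_-$, the two intervals of the first family (3.4) have lengths $[L\mp(\Delta_M-\Delta)]/2$. It follows that

$$
P_c\le\frac{\cosh yL-\cosh y(\Delta_M-\Delta)}{\cosh y(\Delta_M+\Delta)-\cosh y(\Delta_M-\Delta)} .
\tag{5.7}
$$

If the intervals overlap, the right-hand side is at least one and the inequality is trivial. Equation (5.7) is the formula of Ref. [9], with the total drop of the potential replaced by $L$. The whole effect of the varying composition and phase is bounded through this single number.

Finally, let us remove the assumptions of analyticity and of a source at infinity. Consider non-increasing potentials $V_e$ and $V_s$ with integrable tails and derivatives of bounded variation, and a neutrino produced at $x_0$. Continuing the potential matrix $\mathcal V$ as a constant for $x<x_0$ does not change $P_{jk}$. Its logistic average $\widetilde{\mathcal V}$ has the same limits and decreases to depth $\pi r$.

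The kernel is even and has variance $\pi^2r^2/3$. Duhamel's formula and Taylor's formula then give

$$
\|S-\widetilde S\|\le\int\|\mathcal V-\widetilde{\mathcal V}\|\,dx\le\frac{\pi^2r^2}{6}\int\|\mathcal V''\|\,dx,
$$

where the last integral includes the jumps of $\mathcal V'$, also at $x_0$. If $\Pi_j(r)$ is the lower bound (3.8) on $P_{jj}$ for $y=\pi r$, we conclude that

$$
\sqrt{1-P_{jj}}\le\sqrt{1-\Pi_j(r)}+\frac{\pi^2r^2}{6}\int\|\mathcal V''\|\,dx
\qquad\text{for every } r>0 .
\tag{5.8}
$$

## VI. REGENERATION IN THE EARTH

The density of the Earth is discontinuous and not monotonic, so we use the $y=0$ form of the argument. Now both $\mathcal H_i$ and $\mathcal H_f$ are the vacuum Hamiltonian. For piecewise smooth potentials, integrating $d\langle\mathcal H\rangle/dx=\langle d\mathcal H/dx\rangle$ gives

$$
S^\dagger\mathcal H_fS\le\mathcal H_i+\bar v,\qquad \bar v=\int\max(V_e',V_s',0)\,dx,
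\tag{6.1}
$$

where the jumps are included in the integral. If the densities rise to a single maximum and the electron term dominates each increase, $\bar v$ is the largest value of $V_e$ along the path.

The derivation of Eq. (3.12) used only the inequality $B\le A$. It therefore applies to Eq. (6.1), with the intervals $[E_j,E_j+\bar v]$. If $|E_l-E_j|>\bar v$ for all $l\ne j$, we obtain

$$
P_{jj}\ge\prod_{l\ne j}\left[1-\frac{\bar v^2}{(E_l-E_j)^2}\right].
\tag{6.2}
$$

The probability of any measurement outcome differs between two pure states with squared overlap $P_{jj}$ by at most $\sqrt{1-P_{jj}}$. Hence the regeneration effect of Ref. [2] satisfies

$$
\left|P^{\rm Earth}_{\nu_j\to\nu_\beta}-|U_{\beta j}|^2\right|\le\bar v\left[\sum_{l\ne j}\frac1{(E_l-E_j)^2}\right]^{1/2}
\tag{6.3}
$$

for every flavor $\beta$ and any mixing matrix. The same inequality holds for the heavy states of atmospheric and long-baseline neutrinos, at energies low enough for the condition on $\bar v$ to be met.

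## VII. CONCLUSIONS

We have obtained rigorous bounds on level crossing in the mixing of four or more neutrinos. They hold for the untruncated evolution equation, with all mixing angles and CP phases, and with unrelated electron and neutron profiles.

For interlacing spectra, Eq. (1.1) is the exact minimum of the probability of adiabatic propagation over all mixing matrices and monotonic profiles with the given spectra and depth. For solar neutrinos, Eqs. (5.1)–(5.6) control both the crossing probability and the error of the two-level reduction used in Refs. [2,6,7].

These results delimit the crossing probabilities, but do not compute them for a given profile. Equality has been shown for a potential of rank one, and we do not claim it when both potentials act. Moreover, a level is constrained individually only if its interval is isolated in one of the two families (3.4). This condition can fail for a very light sterile neutrino that crosses the active levels inside the Sun [19], and for atmospheric neutrinos in the resonance region. In such cases Eq. (3.8) constrains only the transitions out of a group of overlapping levels.

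## REFERENCES

[1] L. Wolfenstein, Phys. Rev. D **17**, 2369 (1978); S.P. Mikheyev and A.Yu. Smirnov, Sov. J. Nucl. Phys. **42**, 913 (1985).

[2] D. Dooling, C. Giunti, K. Kang and C.W. Kim, Phys. Rev. D **61**, 073011 (2000), hep-ph/9908513.

[3] S.J. Parke, Phys. Rev. Lett. **57**, 1275 (1986).

[4] S. Toshev, Phys. Lett. B **196**, 170 (1987); S.T. Petcov, Phys. Lett. B **200**, 373 (1988).

[5] M. Maltoni, T. Schwetz, M.A. Tórtola and J.W.F. Valle, Nucl. Phys. B **643**, 321 (2002).

[6] C. Giunti and Y.F. Li, Phys. Rev. D **80**, 113007 (2009), arXiv:0910.5856.

[7] H.W. Long, Y.F. Li and C. Giunti, JHEP **08**, 056 (2013), arXiv:1304.2207.

[8] W. Li, J. Ling, F. Xu and B. Yue, JHEP **10**, 021 (2018).

[9] D. Nötzold, Phys. Rev. D **36**, 1625 (1987).

[10] A. Friedland, Phys. Rev. D **64**, 013008 (2001), hep-ph/0010231.

[11] E. Torrente-Lujan, Phys. Rev. D **53**, 4030 (1996), hep-ph/9505209; P. Osland and T.T. Wu, hep-ph/9912540.

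[12] M. Bustamante, arXiv:2610.07159.

[13] A. Joye, H. Kunz and C.-E. Pfister, Ann. Phys. **208**, 299 (1991); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); A. Martinez, J. Math. Phys. **35**, 3889 (1994).

[14] A.V. Shytov, cond-mat/0312011; N.A. Sinitsyn, J. Lin and V.Y. Chernyak, arXiv:1609.06285.

[15] K. Löwner, Math. Z. **38**, 177 (1934).

[16] A. Seelmann, arXiv:1708.02463.

[17] T. Kato, K. Nakamura and M. Lakshmanan, quant-ph/0309075; P.P. Boalch, Invent. Math. **146**, 479 (2001).

[18] M. Gebert, Integr. Equ. Oper. Theory **90**, 35 (2018).

[19] P.C. de Holanda and A.Yu. Smirnov, Phys. Rev. D **69**, 113002 (2004), hep-ph/0307266.
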